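\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\intsp}{\operatorname{int}(\sigma(T_F))}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\w}{wind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Log}{Log}

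\title[Roots and embedding of Toeplitz operators]{Roots of Toeplitz operators and embedding into strongly continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every bounded analytic function $\varphi$ on the unit disk, we find the orders of the roots of the Toeplitz operator $T_\varphi$ on $H^2$, and we solve the embedding problem for $T_\varphi$. If $\varphi$ is non-constant, $T_\varphi$ lies on a $C_0$-semigroup in exactly three cases: $\varphi$ has no zero; $\varphi$ factors through an inner function of infinite degree; or $\varphi=g\circ B$, with $B$ a finite Blaschke product and $g$ invariant under a hyperbolic automorphism.

We then consider smooth symbols $F$ with finitely many self-intersections and winding numbers of one sign. Whatever the shape of the curve, we describe the commutant of $T_F$ on $H^p$. When $0$ is not a self-intersection point, we characterize embeddability by a linear boundary value problem. In both settings, an embedding exists as soon as there are roots of infinitely many orders. Finally, if $F$ extends analytically to neither side of any arc, the sufficient condition of Fricain, Grivaux, Ostermann and Yakubovich is shown to be necessary, even for the existence of a single root.
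\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A \emph{root of order $k$} of a bounded operator $T$ is a bounded operator $X$ such that $X^k=T$. One calls $T$ \emph{embeddable} if $T=T_1$ for some $C_0$-semigroup $(T_t)_{t>0}$, that is, for a family of bounded operators which satisfies $T_{t+s}=T_tT_s$ and tends strongly to the identity as $t\to0^+$. An embeddable operator has roots of every order. This paper is about the existence of roots and of embeddings for the Toeplitz operators
\[
T_Fx=P_+(Fx),\qquad x\in H^p,
\]
where $F\in L^\infty(\T)$, $P_+$ is the Riesz projection and $1<p<\infty$. Throughout, $1/p+1/q=1$.

Operators without roots have been studied since the work of Halmos, Lumer and Sch\"affer \cite{HLS}. The embedding problem was raised by Eisner \cite{Ei}. She showed that the kernel and the cokernel of an embeddable operator have dimension $0$ or $\infty$, and that this suffices for Hilbert space isometries. Among Toeplitz operators, two classes have received most attention: those with analytic symbols, in the work of Chalendar and Lebreton \cite{CL}, and those with smooth symbols, in the work of Fricain, Grivaux, Ostermann and Yakubovich \cite{FGOY}. We give a characterization in each class.

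\medskip
We begin with symbols $\varphi\in H^\infty$. It is known from \cite{CL} that $T_\varphi$ is embeddable on $H^2$ when $\varphi$ has no zero in $\D$, and that for non-constant inner $\varphi$ it is embeddable unless $\varphi$ is a finite Blaschke product. The square roots of $T_{z^2}$, and the square roots which are themselves Toeplitz operators, are described in \cite{MPR}. The obstacle in the general case is the commutant $\{T_\varphi\}'$, in which all roots lie. Following Deddens and Wong \cite{DW}, Thomson \cite{Th} and Cowen \cite{Co78} identified this algebra under finiteness assumptions, for instance when the inner factor of some $\varphi-\varphi(c)$ is a finite Blaschke product. Without such an assumption it behaves quite differently, and may even contain non-zero compact operators \cite{Co80}.

Inner functions will always be non-constant. The degree of an inner function is its number of zeros if it is a finite Blaschke product, and $\infty$ otherwise. Call a non-constant $f\in H^\infty$ \emph{primitive} if $f=g\circ\eta$, with $g\in H^\infty$ and $\eta$ inner, forces $\deg\eta=1$. Every non-constant $\varphi\in H^\infty$ can be written as
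\[
\varphi=f\circ\theta,\qquad f\text{ primitive},\quad\theta\text{ inner},
\]
uniquely up to an automorphism of $\D$ (Proposition~\ref{primitive}). Let $G_f$ be the group of automorphisms $\gamma$ of $\D$ with $f\circ\gamma=f$; it is either trivial or infinite. We set
\[
d(\varphi)=\deg\theta\cdot\card G_f,\qquad m(\varphi)=\text{gcd of the multiplicities of the zeros of }f,
\]
with $m(\varphi)=\infty$ when $f$ has no zero. By convention, every positive integer divides $\infty$.

\begin{Theorem}\label{A}
Let $\varphi\in H^\infty$ be non-constant. The operator $T_\varphi$ on $H^2$ has a root of order $k$ if and only if $k$ divides $d(\varphi)\,m(\varphi)$. Moreover, the following assertions are equivalent:
\begin{enumerate}
\item $T_\varphi$ is embeddable;
\item $T_\varphi$ has roots of infinitely many orders;
\item at least one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi$ has no zero in $\D$;
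\item[(b)] $\varphi=g\circ\eta$, where $g\in H^\infty$ and $\eta$ is inner of infinite degree;
\item[(c)] $\varphi=g\circ B$, where $B$ is a finite Blaschke product and $g\in H^\infty$ is invariant under a hyperbolic automorphism of $\D$.
\end{enumerate}
\end{enumerate}
If $d(\varphi)<\infty$, all these statements hold on $H^p$ for every $1<p<\infty$.
\end{Theorem}

No regularity or valence condition is imposed on $\varphi$. The main step of the proof is to construct a homomorphism from $\{T_f\}'$ onto $H^\infty$ whenever $f$ is primitive and $G_f$ is trivial.

\medskip
We now turn to smooth symbols, under the standing hypotheses of \cite{FGOY}. Write $\Gamma=F(\T)$, and let $\w_F(\lambda)$ be the winding number of $F$ about $\lambda\notin\Gamma$.
\begin{enumerate}
\item[(H1)] $F\in C^{1+\varepsilon}(\T)$ with $\max(1/p,1/q)<\varepsilon<1$, and $F'$ has no zero.
\item[(H2)] The set $\mathcal O$ of points having several preimages under $F$ is finite.
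\item[(H3)] The integer $n(\lambda):=-\w_F(\lambda)$ is non-negative for all $\lambda\notin\Gamma$.
\end{enumerate}
The opposite sign in (H3) is covered by passing to the adjoint, whose symbol is $F(1/z)$. It is proved in \cite[Sec.~4]{FGOY} that $T_F$ is then embeddable provided that
\begin{equation}\label{geom}
0\text{ lies in the unbounded component of }\C\setminus\intsp.
\end{equation}
Converses are obtained there under additional hypotheses. Beyond \eqref{geom}, embeddability is characterized for one curve, the figure eight in a loop, when $0\notin\mathcal O$. For certain meromorphic symbols a criterion also follows from \cite{Y89}; see \cite[Sec.~3.4]{FGOY}.

To treat all curves we need some terminology. The components of $\C\setminus\Gamma$ are called \emph{cells}, and those of $\Gamma\setminus\mathcal O$ \emph{edges}. An edge separates two cells on which $n$ differs by one. The superscripts $int$ and $ext$ denote non-tangential limits from the cell with the larger and the smaller value of $n$, respectively. Let $\Pol_n$ be the space of polynomials in $z$ of degree less than $n$. For $\lambda\notin\Gamma$ one has $\ker(T_F-\lambda)=h_\lambda\Pol_{n(\lambda)}$, where
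\[
h_\lambda=F_\lambda^+(0)/F_\lambda^+,\qquad F_\lambda^+=\exp P_+\log\bigl(z^{n(\lambda)}(F-\lambda)\bigr).
\]

A \emph{field} is a family $A$ of linear operators $A(\lambda)$ on $\Pol_{n(\lambda)}$, $\lambda\notin\Gamma$, whose matrix entries belong to the Smirnov space $E^q(\Omega)$ of each cell $\Omega$, and which satisfies, for almost every $\lambda=F(\tau)$ and all $P\in\Pol_{n^{ext}}$,
\begin{equation}\label{field}
A^{int}(\lambda)\bigl((z-\tau)P\bigr)=(z-\tau)\,A^{ext}(\lambda)P.
\end{equation}
There is then a function $\psi$ on $\T$, the \emph{symbol} of $A$, such that
\begin{equation}\label{symbol}
\bigl(A^{int}(\lambda)P\bigr)(\tau)=\psi(\tau)P(\tau),\qquad P\in\Pol_{n^{int}}.
\end{equation}
The field is \emph{admissible} if, for every cell $\Omega$ and every $0\le j<n(\Omega)$,
\begin{equation}\label{test}
\sup_{a\in\D}\;(1-|a|)^{q-1}\int_{\partial\Omega}\bigl|h_\lambda(a)\,(A(\lambda)z^j)(a)\bigr|^q\,|d\lambda|<\infty.
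\end{equation}

\begin{Theorem}\label{B}
Let $F$ satisfy \emph{(H1)--(H3)}. The formula $X(Ph_\lambda)=(A(\lambda)P)h_\lambda$ defines an algebra isomorphism $X\mapsto A$ from the commutant of $T_F$ on $H^p$ onto the set of admissible fields.
\end{Theorem}

That commuting operators act by such matrices is \cite[Lemma~6.1]{FGOY}. The new point is that their boundedness can be tested on reproducing kernels, at crossings of any multiplicity and any order of contact. This leads to the following criterion.

\begin{Theorem}\label{C}
Let $F$ satisfy \emph{(H1)--(H3)}, with $0\notin\mathcal O$. The following assertions are equivalent:
\begin{enumerate}
\item $T_F$ is embeddable on $H^p$;
\item $T_F$ has roots of infinitely many orders on $H^p$;
\item $0\notin\intsp$, and $F$ has a logarithm $L$, continuous off $F^{-1}(\mathcal O\cup\{0\})$, such that $FL$ is the symbol of an admissible field.
\end{enumerate}
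\end{Theorem}

For a given $L$, equations \eqref{field} and \eqref{symbol} form a linear boundary value problem. If $T_F$ is invertible and $\Gamma$ has only transversal double points, then $L$ must be the continuous logarithm of $F$. We deduce an obstruction which depends on the oriented curve alone (Corollary~\ref{normal}).

Our last result shows that \eqref{geom} is the exact answer unless $F$ has some analyticity. Say that $F$ is \emph{nowhere analytic} if, on no open arc of $\T$, it has a continuous extension which is holomorphic in an inner or an outer one-sided neighborhood of the arc.

\begin{Theorem}\label{D}
Let $F$ be nowhere analytic and satisfy \emph{(H1)--(H3)}. Then $T_F$ is embeddable on $H^p$ if and only if it has a root of some order $k\ge2$, if and only if \eqref{geom} holds.
\end{Theorem}

Here the position of $0$ and the nature of the crossings are arbitrary. In \cite[Th.~7.1]{FGOY}, the outer crossings are simple and the assumption concerns boundary values of Nevanlinna functions.

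Some cases are not settled in this paper. We do not know whether Theorem~\ref{A} holds when $p\ne2$ and $d(\varphi)=\infty$. Theorem~\ref{C} leaves out $0\in\mathcal O$, and winding numbers of both signs are not considered.

\medskip
Section~\ref{S2} collects the known results that we use. Section~\ref{S3} deals with composition by inner functions, and Theorem~\ref{A} is proved in Section~\ref{S4}. Theorems~\ref{B}, \ref{C} and \ref{D} are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}, which are independent of Sections~\ref{S3} and \ref{S4}.

\section{Reminders and notation}\label{S2}

\subsection{Semigroups}
Embeddability is invariant under similarity. On a reflexive space, the adjoints of a $C_0$-semigroup form a $C_0$-semigroup \cite[Sec.~I.1.13]{EN}. We also use the operator form of the classical suspension flow.

\begin{lemma}\label{suspension}
If $T$ is a bounded operator on a Hilbert space $\mathcal H$, the direct sum of countably infinitely many copies of $T$ is embeddable.
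\end{lemma}

\begin{proof}
This sum is unitarily equivalent to the pointwise action of $T$ on $L^2([0,1);\mathcal H)$. Extend each function $x$ of this space to $[0,\infty)$ by $x(s+1)=Tx(s)$, and let $S_tx$ be the restriction of $x(\cdot+t)$ to $[0,1)$. Translates satisfy the same relation, so $(S_t)$ is a semigroup, and $S_1x=Tx$. It is strongly continuous because translation is continuous in $L^2$.
\end{proof}

\subsection{Function theory}
Standard facts on Hardy spaces can be found in \cite{Ga}. By the \emph{uniqueness theorem} we mean the theorem of Luzin and Privalov: a holomorphic function with non-tangential limit $0$ on a boundary set of positive length vanishes identically. We need two further results.

\begin{fact}[see \cite{Ry,CM}]\label{ryff}
Let $\beta:\D\to\D$ be holomorphic, and let $S=\{\xi\in\T:|\beta(\xi)|=1\}$. Composition with $\beta$ is bounded on $H^q$. The preimage in $S$ of a null subset of $\T$ is null. For $b\in H^q$, the boundary value of $b\circ\beta$ equals $b(\beta(\xi))$ at almost every $\xi\in S$.
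\end{fact}

\begin{theorem}[Rudin \cite{Ru}]\label{rudin}
If $f\in H^\infty$ is non-constant, then $f-\lambda$ has no singular inner factor for all $\lambda$ outside a set of logarithmic capacity zero.
\end{theorem}

\subsection{The model for smooth symbols}
We pair $H^p$ and $H^q$ by the bilinear form
\[
\ps{x,g}=\frac1{2\pi}\int_0^{2\pi}x(e^{it})g(e^{-it})\,dt .
\]
The function $K_a(z)=(1-az)^{-1}$, $a\in\D$, satisfies $\ps{x,K_a}=x(a)$, and $\|K_a\|_q^q$ is comparable to $(1-|a|)^{1-q}$.

Let $F$ satisfy (H1)--(H3), and put $N=\max n$. There are finitely many cells, the bounded ones are simply connected, and any two are joined by a chain of cells adjacent along edges. The space $E^q(\Omega)$ consists of the functions $v$ such that $(v\circ\kappa)(\kappa')^{1/q}\in H^q$, where $\kappa$ maps $\D$ conformally onto $\Omega$. It carries the norm of $L^q(\partial\Omega)$.

The model space $E_F^q$ consists of the families $u$ of linear forms $u(\lambda)$ on $\Pol_{n(\lambda)}$ whose coordinates $u(\lambda)[z^j]$ belong to $E^q$ of each cell, and which satisfy
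\[
u^{int}(\lambda)\bigl[(1-z/\tau)P\bigr]=u^{ext}(\lambda)[P]
\]
for almost every $\lambda=F(\tau)$ and all $P\in\Pol_{n^{ext}}$. Its norm is the $\ell^q$-sum of the norms of the coordinates.

\begin{theorem}[Yakubovich \cite{Y91}; see {\cite[App.~B]{FGO}} and {\cite[Sec.~3]{FGOY}} for $H^p$]\label{model}
The formula $(Ug)(\lambda)[P]=\ps{Ph_\lambda,g}$ defines an isomorphism $U$ from $H^q$ onto $E_F^q$.
\end{theorem}

In particular, the eigenvectors $Ph_\lambda$ span a dense subspace of $H^p$. For a field $A$ we write $uA$ for the family of forms $P\mapsto u(\lambda)[A(\lambda)P]$. With this notation, \eqref{test} reads $\|(UK_a)A\|\le C\|K_a\|_q$.

\section{Composition with inner functions}\label{S3}

\subsection{The primitive factor}
Factorizations through inner functions, and pairs $(\alpha,\beta)$ with $f\circ\alpha=f\circ\beta$, were studied by Cowen \cite{Co78,Co82} and Stephenson \cite{St}, and we claim no novelty for this subsection. The argument below is essentially Aleksandrov's description \cite{Al} of the conditional expectations commuting with $P_+$.

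\begin{proposition}\label{primitive}
Every non-constant $\varphi\in H^\infty$ has the form $f\circ\theta$ with $f$ primitive and $\theta$ inner. If $\varphi=g\circ\eta$ is another such factorization, then $\theta=\gamma\circ\eta$ and $g=f\circ\gamma$ for some automorphism $\gamma$ of $\D$.
\end{proposition}

\begin{proof}
Consider all inner functions $\eta$ with $\eta(0)=0$ and $\varphi\in H^\infty\circ\eta$; one of them is $z$. Composition with $\eta$ is an isometry of $L^2(\T)$ which commutes with $P_+$. Its range is $L^2(\mathcal F_\eta)$, where $\mathcal F_\eta$ is the $\sigma$-algebra generated by $\eta$ and the null sets. Let $\mathcal F=\bigcap_\eta\mathcal F_\eta$. The space $\mathcal L=L^2(\mathcal F)=\bigcap_\eta L^2(\mathcal F_\eta)$ contains $\varphi$ and is invariant under $P_+$. Hence the conditional expectation $\E$ onto $\mathcal L$ commutes with $P_+$.

Let $\mathcal L_0=\mathcal L\cap zH^2$, and let $s\ge1$ be the least order of vanishing at $0$ of a non-zero element of $\mathcal L_0$. For $j\ge1$, the function $\E z^j$ is bounded and lies in $\mathcal L_0$. The inner product of $x\in\mathcal L$ with $\E z^s$ is the Fourier coefficient $\hat x(s)$. So $\E z^s\neq0$, and we put $\theta=\E z^s/\|\E z^s\|_2$. If $x\in\mathcal L_0$ and $j\ge1$, then $x\,\E z^j\in\mathcal L$ vanishes to order at least $2s$, whence
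\[
\int_\T\bar\theta x\,z^j\,|dz|=\int_\T\bar\theta x\,\E z^j\,|dz|=0.
\]
Thus $\bar\theta x\in\mathcal L\cap H^2$. Taking $x=\theta$, we see that $|\theta|^2$ is constant, so $\theta$ is inner. Moreover, each $x\in\mathcal L\cap H^2$ can be written as $x(0)+\theta x_1$ with $x_1\in\mathcal L\cap H^2$ and $\|x_1\|_2\le\|x\|_2$. Iteration gives $\mathcal L\cap H^2=H^2\circ\theta$. Hence $\varphi=f\circ\theta$, and $f$ is bounded because $\theta$ preserves Lebesgue measure.

Suppose that $\varphi=g\circ\eta$ with $g\in H^\infty$ and $\eta$ inner. Normalizing $\eta$ by an automorphism shows that $\theta\in H^2\circ\eta$. Therefore
\begin{equation}\label{universal}
\theta=\gamma\circ\eta\quad\text{and}\quad g=f\circ\gamma\qquad\text{for some inner function }\gamma.
\end{equation}
If $f=g\circ\beta$ with $\beta$ inner, then \eqref{universal} with $\eta=\beta\circ\theta$ gives $\gamma\circ\beta=\mathrm{id}$. By the Schwarz--Pick lemma $\beta$ is an automorphism, so $f$ is primitive. Finally, if $g$ is primitive in \eqref{universal}, then $\deg\gamma=1$.
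\end{proof}

\begin{corollary}\label{pairs}
Let $f$ be primitive.
\begin{enumerate}
\item If $\alpha,\beta$ are inner and $f\circ\alpha=f\circ\beta$, then $\beta=\gamma\circ\alpha$ for some $\gamma\in G_f$.
\item Every element of $G_f$ other than the identity is hyperbolic.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is the uniqueness in Proposition~\ref{primitive}. For the second, suppose that $f$ is invariant under an elliptic automorphism, which we may take to be a rotation. The Taylor series shows that $f$ is a function of $z^j$ for some $j\ge2$. Suppose next that $f$ is invariant under a parabolic automorphism. Transferred to the upper half-plane, $f$ is then $2\pi$-periodic. By the removable singularity theorem it equals $g(e^{iw})$ with $g\in H^\infty$, and $e^{iw}$ is inner of infinite degree. Both cases contradict primitivity.
\end{proof}

\subsection{Operators with composite symbols}
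For $p=2$ the next lemma is well known; see \cite{Co82}.

\begin{lemma}\label{wold}
Let $g\in H^\infty$, and let $\eta$ be inner of degree $d$. On $H^2$, the operator $T_{g\circ\eta}$ is similar to the direct sum of $d$ copies of $T_g$. If $d<\infty$, the same is true on $H^p$.
\end{lemma}

\begin{proof}
Composition with an automorphism is invertible on $H^p$, so we may assume $\eta(0)=0$. Let $(e_j)$ be an orthonormal basis of the $d$-dimensional space $H^2\ominus\eta H^2$. By the Wold decomposition, $(x_j)\mapsto\sum_je_j\,(x_j\circ\eta)$ is unitary, and it intertwines the two operators. Its inverse is given by $x_j\circ\eta=\E(\bar e_jx)$, where $\E$ is now the conditional expectation with respect to $\eta$. If $d<\infty$, the $e_j$ are bounded, so both maps are bounded in the $H^p$ norms.
\end{proof}

The following lemma belongs to the theory of automorphic symbols and bundle shifts \cite{Ab,AD}. We give a direct proof.

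\begin{lemma}\label{hyperbolic}
If $g\in H^\infty$ is invariant under a hyperbolic automorphism, then $T_g$ on $H^2$ is similar to an infinite direct sum of copies of one operator.
\end{lemma}

\begin{proof}
For a suitable $b>0$, a conformal map $\kappa$ from the strip $|\operatorname{Im}w|<b$ onto $\D$ conjugates the automorphism to $w\mapsto w+2\pi$. Then $g(\kappa(w))=G(e^{iw})$, where $G$ is bounded and holomorphic on the annulus $e^{-b}<|\zeta|<e^b$.

The map $x\mapsto(x\circ\kappa)\sqrt{\kappa'}$ is an isomorphism of $H^2$ onto the Hardy space of the strip. By the Paley--Wiener theorem, this space consists of the functions $\int_{\mathbb R}e^{iws}y(s)\,ds$ with $y\in L^2(e^{2b|s|}ds)$. Let $\mathcal H$ be the Hardy space of the annulus, normed by $\|\sum c_j\zeta^j\|^2=\sum|c_j|^2e^{2b|j|}$. Sending $y$ to
\[
s\longmapsto\sum_{j\in\mathbb Z}y(s+j)\zeta^j,\qquad0\le s<1,
\]
we obtain an isomorphism onto $L^2([0,1);\mathcal H)$ which turns multiplication by $e^{iw}$ into multiplication by $\zeta$.

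The Fej\'er means $G_l$ of the Laurent series of $G$ converge to $G$ boundedly and pointwise. Multiplication by $G_l(e^{iw})$ corresponds to multiplication by $G_l(\zeta)$, and both converge in the weak operator topology. Thus $T_g$ is similar to multiplication by $G(\zeta)$ on $L^2([0,1);\mathcal H)$.
\end{proof}

\section{Roots and embedding for analytic symbols}\label{S4}

In the first two subsections, $f\in H^\infty$ is non-constant and $T_f$ acts on $H^p$. For $X\in\{T_f\}'$ and $z,w\in\D$, put
\[
f_w(u)=\frac{f(u)-f(w)}{u-w},\qquad a_X(z,w)=(Xf_w)(z).
\]
The function $a_X$ is holomorphic on the bidisk. As in \cite{Th,Co78}, we study $X$ on the curve $f(z)=f(w)$. Its fibers may now be infinite.

\subsection{A vanishing lemma}

\begin{lemma}\label{vanishing}
Let $\alpha,\beta:\D\to\D$ be holomorphic, with $f\circ\alpha=f\circ\beta$. Suppose that $|\alpha|<1$ and $|\beta|=1$ on a subset of $\T$ of positive measure. Then $a_X(\alpha,\beta)\equiv0$ for every $X\in\{T_f\}'$.
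\end{lemma}

\begin{proof}
Apply the Hahn--Banach theorem to the Taylor coefficients of $Xx$. This gives a bounded sequence $(g_j)$ in $L^q(\T)$ such that
\[
(Xx)(z)=\frac1{2\pi i}\int_\T x(u)\,g(z,u)\,du,\qquad g(z,u)=\sum_{j\ge0}z^jg_j(u),
\]
for all $x\in H^p$. Since $X$ commutes with $T_f$, this functional vanishes on $(f-f(z))H^p$. Hence
\[
b(z,\cdot):=(f-f(z))\,g(z,\cdot)\in H^q.
\]
If $f(w)=f(z)$, Cauchy's formula gives $a_X(z,w)=b(z,w)$.

Expand $b(z,\cdot)=\sum z^jb_j$. Then $b_j\in H^q$, and $\sum r^j\|b_j\|_q<\infty$ for $r<1$. For $u$ outside a single null subset of $\T$, the series $\sum z^jg_j(u)$ converges in $\D$, and comparison of coefficients gives
\begin{equation}\label{product}
\sum_jz^jb_j(u)=(f(u)-f(z))\sum_jz^jg_j(u)\qquad\text{for all }z\in\D.
\end{equation}

Choose $r<1$ so that $S=\{\xi\in\T:|\alpha(\xi)|<r,\ |\beta(\xi)|=1\}$ has positive measure. On $\D$ we have $a_X(\alpha,\beta)=\sum_j\alpha^j\,(b_j\circ\beta)$. Let $M_j$ be the non-tangential maximal function of $b_j\circ\beta$, for any fixed aperture. Then $\|M_j\|_q\le C\|b_j\|_q$, so $\sum r^jM_j<\infty$ almost everywhere. By dominated convergence, Fact~\ref{ryff} and \eqref{product}, the function $a_X(\alpha,\beta)$ has at almost every $\xi\in S$ the non-tangential limit
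\[
\bigl(f(\beta(\xi))-f(\alpha(\xi))\bigr)\sum_j\alpha(\xi)^jg_j(\beta(\xi)).
\]
The first factor is zero, by Fact~\ref{ryff} applied to $f$. The uniqueness theorem concludes the proof.
\end{proof}

\subsection{A homomorphism from the commutant onto $H^\infty$}

\begin{lemma}\label{triangular}
Suppose that $f$ is primitive and $G_f$ is trivial. If $z\ne w$ and $f(z)=f(w)$, then $a_X(z,w)\,a_Y(w,z)=0$ for all $X,Y\in\{T_f\}'$.
\end{lemma}

\begin{proof}
The equation $f(z_1)=f(z_2)$ defines a closed analytic curve in $\D^2$. Its normalization is a Riemann surface $\mathcal R$, possibly disconnected, with a proper holomorphic map $\pi$ onto the curve which has finite fibers. Each component of $\mathcal R$ carries a non-constant bounded holomorphic function, and so is covered by $\D$. Choose a covering map $\rho$ of $\D$ onto a component, with $\pi(\rho(0))=(z,w)$, and write $\pi\circ\rho=(\alpha,\beta)$.

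Suppose that at some $\xi\in\T$ both $\alpha$ and $\beta$ have radial limits in $\D$. Since $\pi$ is proper, the cluster set of $\rho(r\xi)$ as $r\to1$ is a non-empty connected subset of a finite fiber, and $\rho(r\xi)$ converges in $\mathcal R$. As $\rho$ is a covering, $r\xi$ then converges in $\D$, which is absurd. Hence $\max(|\alpha|,|\beta|)=1$ almost everywhere on $\T$.

If $a_X(z,w)\neq0$, Lemma~\ref{vanishing} now shows that $|\alpha|=1$ almost everywhere, so $\alpha$ is inner. Likewise, if $a_Y(w,z)\ne0$, then $\beta$ is inner. If both hold, Corollary~\ref{pairs} gives $\alpha=\beta$, contrary to $z\ne w$.
\end{proof}

\begin{theorem}\label{diagonal}
Suppose that $f$ is primitive and $G_f$ is trivial. Then
\[
\chi(X)(z)=a_X(z,z)/f'(z)
\]
defines an algebra homomorphism $\chi:\{T_f\}'\to H^\infty$ such that $\chi(T_g)=g$ for all $g\in H^\infty$.
\end{theorem}

\begin{proof}
The function $\chi(X)$ is meromorphic and depends linearly on $X$. Also $\chi(T_g)=g$, because $f_z(z)=f'(z)$.

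Call $z\in\D$ \emph{good} if $f(z)$ is not a critical value of $f$ and the inner factor of $f-f(z)$ is a Blaschke product $B$. By Theorem~\ref{rudin} and the open mapping theorem, good points are dense. Fix one, and let $Z=f^{-1}(f(z))$ be the zero set of $B$. Given $X,Y\in\{T_f\}'$, put
\[
\Lambda(y)=(Xy)(z),\qquad x=Yf_z-\chi(Y)(z)f_z,\qquad S=\{w\in Z:x(w)\ne0\}.
\]
We have $x(z)=0$, and $x(w)=a_Y(w,z)$ at the other points of $Z$. By Lemma~\ref{triangular}, $\Lambda(f_w)=a_X(z,w)=0$ for all $w\in S$. The functional $\Lambda$ also vanishes on $BH^p$, which is the closure of $(f-f(z))H^p$.

Let $(S_l)$ be finite sets increasing to $S$, and let $B_l$ be the Blaschke product with zero set $S\setminus S_l$, normalized in the usual way. The function $B_lx$ vanishes on $Z\setminus S_l$, so
\[
B_lx-\sum_{w\in S_l}\frac{(B_lx)(w)}{f'(w)}\,f_w\in BH^p.
\]
Thus $\Lambda(B_lx)=0$. The tails $B_l$ are bounded and tend to $1$ in $H^2$, so $B_lx\to x$ in $H^p$. Hence $\Lambda(x)=0$, which says that $\chi(XY)(z)=\chi(X)(z)\,\chi(Y)(z)$.

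So $X\mapsto\chi(X)(z)$ is a character of the Banach algebra $\{T_f\}'$, and $|\chi(X)(z)|\le\|X\|$. By density of the good points, $\chi(X)\in H^\infty$ and $\chi$ is multiplicative.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $\varphi=f\circ\theta$ as in Proposition~\ref{primitive}, and let $d=d(\varphi)$, $m=m(\varphi)$.

\smallskip
\textbf{Step 1: roots when $dm<\infty$.} Here $p$ is arbitrary. The group $G_f$ is trivial and $\deg\theta=d$. By Lemma~\ref{wold} we may replace $T_\varphi$ by the sum $T_f^{(d)}$ of $d$ copies of $T_f$.

Suppose that $X^k=T_f^{(d)}$. Then $X$ commutes with $T_f^{(d)}$, so it is a $d\times d$ matrix with entries in $\{T_f\}'$. Applying $\chi$ to each entry gives a matrix $\Phi$ over $H^\infty$ with $\Phi^k=fI_d$. Hence $(\det\Phi)^k=f^d$. So $k$ divides $d$ times the multiplicity of each zero of $f$, and therefore $k$ divides $dm$.

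Conversely, $f=g^m$ for some $g\in H^\infty$. The operator
\[
R(x_1,\dots,x_d)=(x_2,\dots,x_d,gx_1)
\]
satisfies $R^d=T_g^{(d)}$, hence $R^{dm}=T_f^{(d)}$. Its powers provide roots of all orders dividing $dm$.

\smallskip
\textbf{Step 2: (3) implies (1).} In case (a), the functions $\varphi^t=e^{t\log\varphi}$ are bounded by $\|\varphi\|_\infty^t$ and tend to $1$ almost everywhere on $\T$ as $t\to0$. So $(T_{\varphi^t})$ is a $C_0$-semigroup on every $H^p$, as in \cite{CL}. In cases (b) and (c), Lemmas~\ref{wold} and \ref{hyperbolic} show that $T_\varphi$ on $H^2$ is similar to an infinite sum of copies of one operator, and Lemma~\ref{suspension} applies.

\smallskip
\textbf{Step 3: conclusion.} Clearly (1) implies (2), and by Step~1, (2) implies $dm=\infty$. If $m=\infty$ we are in case (a), and if $\deg\theta=\infty$ we are in case (b). Otherwise $G_f$ is non-trivial, and Corollary~\ref{pairs} gives case (c). So the three assertions are equivalent to $dm=\infty$, and roots of all orders then exist. When $d<\infty$ only case (a) can occur, and the proof is valid for every $p$.
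\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
If $\varphi$ is a non-constant function in the disk algebra, then $d(\varphi)<\infty$. Hence $T_\varphi$ is embeddable on $H^p$ if and only if $\varphi$ has no zero in $\D$.
\end{corollary}

\begin{proof}
An inner function of infinite degree has cluster set $\overline\D$ at some point of $\T$ \cite[Ch.~II, Sec.~6]{Ga}. As $f\circ\theta$ is continuous and $f$ is non-constant, $\theta$ must be a finite Blaschke product. Then $f$ is continuous on $\overline\D$. The orbits of a hyperbolic automorphism all converge to one point, so $G_f$ is trivial.
\end{proof}

\begin{example}
Let $B$ be an infinite Blaschke product with simple zeros tending to $1$, and let $\varphi=(1-z)B$. This function is in the disk algebra and has a single zero on $\T$, so $d(\varphi)=1$. Also $m(\varphi)=1$. Thus $T_\varphi$ has no root of any order $k\ge2$. Yet it is injective with infinite-dimensional cokernel, and on $H^2$ it is the product of two commuting embeddable operators.
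\end{example}

\begin{example}
Case (c) cannot be omitted. The function $\varphi(z)=\bigl(\frac{1+z}{1-z}\bigr)^i-1$ is the universal covering map of an annulus containing $0$, and it satisfies (c) with $B=z$. Suppose that $\varphi=g\circ\eta$ with $\eta$ inner. Since $\eta$ has dense range and $g$ is open, $g$ takes its values in the annulus. So $g=\varphi\circ\tilde g$ for some self-map $\tilde g$ of $\D$. Then $\tilde g\circ\eta$ is a covering transformation, and $\eta$ is an automorphism. Hence neither (a) nor (b) holds.
\end{example}

\section{The commutant for smooth symbols}\label{S5}

From now on $F$ satisfies (H1)--(H3). Derivatives on $\T$ are taken with respect to $z$, and $\|P\|$ is a fixed norm on $\Pol_N$.

\subsection{Eigenvectors near the curve}
Local factorizations of the eigenvectors underlie the model of \cite{Y91}. The following elementary version is enough for us.

\begin{lemma}\label{local}
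Let $\lambda_0\in\Gamma$ have preimages $\tau_1,\dots,\tau_s$. On a small disk $V$ about $\lambda_0$ there are continuous functions $\zeta_1,\dots,\zeta_s$ with the following properties.
\begin{enumerate}
\item We have $|\zeta_i(\lambda)|=1$ if and only if $\lambda=F(\tau)$ with $\tau$ near $\tau_i$, and then $\zeta_i(\lambda)=1/\tau$.
\item On $\T$, $F-\lambda=\Phi_\lambda\prod_i(1-\zeta_i(\lambda)z)$, where $\Phi_\lambda^{\pm1}$ are bounded in $C^\varepsilon(\T)$. The winding number $\omega_0$ of $\Phi_\lambda$ about $0$ does not depend on $\lambda$.
\item For $\lambda\in V\setminus\Gamma$, let $\I=\I(\lambda)=\{i:|\zeta_i(\lambda)|<1\}$. Then
\[
n(\lambda)=\card\I-s-\omega_0,\qquad h_\lambda=H_\lambda\prod_{i\in\I}K_{\zeta_i(\lambda)}.
\]
The functions $H_\lambda^{\pm1}$ are holomorphic in $\D$, bounded in $C^\varepsilon(\overline\D)$, and continuous in $\lambda\in V$ for the supremum norm.
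\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small arc $J$ centered at $\tau_i$. For $\lambda$ near $\lambda_0$ there is a unique $t\in J$ such that $\lambda-F(t)$ is orthogonal to the tangent of $F(J)$ at $\lambda_0$. It depends continuously on $\lambda$. Put
\[
z_i=t+\frac{\lambda-F(t)}{F'(t)},\qquad\zeta_i(\lambda)=1/z_i.
\]
The vector $z_i-t$ is almost normal to $J$, so $|z-z_i|\ge c(|z-t|+|t-z_i|)$ for $z\in J$. This gives (1). On $J$ we have
\[
\frac{F(z)-\lambda}{z-z_i}=F'(t)+\rho(z),\qquad\rho(z)=\frac{F(z)-F(t)-F'(t)(z-t)}{z-z_i}.
\]
By (H1), $|\rho(z)|\le C|z-t|^\varepsilon$ and $|\rho'(z)|\le C|z-t|^{\varepsilon-1}$. So this quotient is bounded in $C^\varepsilon(J)$, and bounded away from $0$ if $J$ is small. Away from the points $\tau_i$, the function $F-\lambda$ is bounded away from $0$. The bounds in (2) follow.

For fixed $z$, the value $\Phi_\lambda(z)$ is continuous in $\lambda$ as long as $z\ne z_i$ for all $i$. By equicontinuity, $\lambda\mapsto\Phi_\lambda$ is continuous for the supremum norm, so $\omega_0$ is constant.

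Counting winding numbers in (2) gives the formula for $n(\lambda)$, and then
\[
z^{n(\lambda)}(F-\lambda)=z^{-\omega_0}\Phi_\lambda\prod_{i\in\I}(1-\zeta_iz)\prod_{i\notin\I}(\bar z-\zeta_i).
\]
The last product has an anti-analytic logarithm. Hence (3) holds with $H_\lambda=e^{\ell(0)-\ell}$, where $\ell=P_+\log(z^{-\omega_0}\Phi_\lambda)$. The bounds follow because $P_+$ maps $C^\varepsilon(\T)$ boundedly into $C^\varepsilon(\overline\D)$. Continuity in $\lambda$ holds pointwise in $\D$, and hence uniformly, by equicontinuity.
\end{proof}

By Lemma~\ref{local} and compactness, the Taylor coefficients of $h_\lambda$ are bounded holomorphic functions on each cell where $n\ge1$. So $Ug$ has bounded coordinates whenever $g$ is a polynomial.

We shrink $V$ so that the sets $\zeta_i(V)$ stay close to $\T$ and are at mutual distance at least $2\delta>0$.

\begin{lemma}\label{expansion}
For $\lambda\in V\setminus\Gamma$, $P\in\Pol_{n(\lambda)}$ and $g$ in the disk algebra,
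\begin{equation}\label{exp}
\Bigl|(Ug)(\lambda)[P]-\sum_{i\in\I}c_i(\lambda)\,P(1/\zeta_i)\,g(\zeta_i)\Bigr|\le C\|P\|\,\|g\|_q,
\end{equation}
where $C^{-1}\le|c_i(\lambda)|\le C$. The same estimate holds almost everywhere on $V\cap\Gamma$ for the limits from either side, with $\I$ and $c_i$ taken from that side.
\end{lemma}

\begin{proof}
Put $e_i=\prod_{l\in\I\setminus\{i\}}(1-\zeta_l/\zeta_i)^{-1}$. Partial fractions give
\[
P\prod_{i\in\I}K_{\zeta_i}=\sum_{i\in\I}e_iP(1/\zeta_i)K_{\zeta_i}+R,\qquad R\in\Pol_N,\quad\|R\|\le C\|P\|.
\]
For $z\in\T$ and $\zeta\in\D$ we have $|z-\bar\zeta|=|1-\zeta z|$, so
\[
|(H_\lambda(z)-H_\lambda(\bar\zeta))K_\zeta(z)|\le C|1-\zeta z|^{\varepsilon-1}.
\]
The right side is bounded in $L^p(\T)$, since $\varepsilon>1/q$. This proves \eqref{exp} with $c_i=e_iH_\lambda(\bar\zeta_i)$. The functions $c_i$ and $\zeta_i$ have one-sided limits on the edges, so the estimate passes to the boundary.
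\end{proof}

\subsection{Testing on reproducing kernels}

\begin{proof}[Proof of Theorem~\ref{B}]
An operator $X\in\{T_F\}'$ preserves each eigenspace $h_\lambda\Pol_{n(\lambda)}$, which defines $A(\lambda)$. The map $X\mapsto A$ is a homomorphism, and it is injective because the eigenvectors span a dense subspace. By definition,
\begin{equation}\label{intertwine}
UX^*g=(Ug)A,\qquad g\in H^q.
\end{equation}
On a cell $\Omega$, the matrix $M=\bigl((Uz^i)[z^j]\bigr)_{i,j<n}$ is triangular, with diagonal entries $1$ and all entries in $H^\infty(\Omega)$. By \eqref{intertwine} the entries of $MA$ lie in $E^q(\Omega)$, hence so do those of $A$. For $u=Uz^i$, the boundary relations of $uA$ and of $u$ give
\[
u^{int}\bigl[A^{int}((1-z/\tau)P)\bigr]=u^{ext}[A^{ext}P]=u^{int}\bigl[(1-z/\tau)A^{ext}P\bigr].
\]
Since $M^{int}$ is invertible, \eqref{field} follows. Taking $g=K_a$ in \eqref{intertwine} shows that $A$ is admissible.

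\smallskip
Conversely, let $A$ be an admissible field. For a polynomial $g$, the coordinates of $Ug$ are bounded, so $(Ug)A\in E_F^q$. We claim that
\begin{equation}\label{bound}
\|(Ug)A\|\le C\|g\|_q.
\end{equation}
It suffices to estimate one coordinate $(Ug)[Az^j]$ in $L^q(V\cap\partial\Omega)$, for a cell $\Omega$ and a disk $V$ as above. On $V\cap\partial\Omega$, put $b_i=c_i\cdot(Az^j)(1/\zeta_i)$ where $i\in\I$, and $b_i=0$ elsewhere. Then $|b_i|\le C\|A(\lambda)\|$, a function which lies in $L^q$. By \eqref{exp},
\begin{equation}\label{coordinate}
\Bigl|(Ug)[Az^j]-\sum_{i\in\I}b_i\,g(\zeta_i)\Bigr|\le C\|A(\lambda)\|\,\|g\|_q
\end{equation}
for $g$ in the disk algebra. Let $\mu_i$ be the image of $|b_i|^q|d\lambda|$ under $\zeta_i$. It is a finite measure on $\overline\D$.

We show that $\|K_a\|_{L^q(\mu_i)}\le C\|K_a\|_q$ for all $a\in\D$. Note that $\|K_a\|_q\ge1$, and that $|1-a\zeta|\ge|\bar a-\zeta|$ for $|\zeta|\le1$. If $\bar a$ is at distance at least $\delta$ from $\zeta_i(V)$, then $|K_a|\le1/\delta$ on the support of $\mu_i$, and we are done. Otherwise $|K_a(\zeta_l)|\le1/\delta$ for all $l\in\I\setminus\{i\}$, and \eqref{coordinate} gives
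\[
|b_iK_a(\zeta_i)|\le\bigl|(UK_a)[Az^j]\bigr|+C\|A(\lambda)\|\,\|K_a\|_q.
\]
The desired estimate then follows from \eqref{test}.

Hence $\mu_i$ is a Carleson measure on $\overline\D$. By Carleson's theorem (see \cite[Ch.~2]{CM} for the closed disk), $\|g\|_{L^q(\mu_i)}\le C\|g\|_q$. Together with \eqref{coordinate}, this proves \eqref{bound}.

By Theorem~\ref{model}, $g\mapsto U^{-1}((Ug)A)$ therefore extends to a bounded operator on $H^q$, which is the adjoint of an operator $X$ on $H^p$. Pairing with polynomials gives $X(Ph_\lambda)=(A(\lambda)P)h_\lambda$. So $X$ commutes with $T_F$ on all these eigenvectors, and hence everywhere.
\end{proof}

\subsection{Symbols}
Let $A$ be the field of $X\in\{T_F\}'$, with symbol $\psi$. The eigenvalues of $A(\lambda)$ are eigenvalues of $X$, so they are bounded by $\|X\|$. The map $A\mapsto\psi$ is a homomorphism, and \eqref{field} and \eqref{symbol} give
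\begin{equation}\label{charpoly}
\det(\mu-A^{int})=(\mu-\psi)\det(\mu-A^{ext}).
\end{equation}

\begin{lemma}\label{nilpotent}
If $\psi=0$, then $X^N=0$.
\end{lemma}

\begin{proof}
By \eqref{charpoly} and the uniqueness theorem, if the characteristic polynomial of $A$ is a power of $\mu$ on one cell, the same holds on the adjacent cells. It holds trivially on the unbounded cell. So every $A(\lambda)$ is nilpotent.
\end{proof}

\begin{lemma}\label{calculus}
Suppose that $0\notin\intsp$. Let $\Sigma$ be an open set containing the spectra of all $A(\lambda)$ and of almost all their boundary values, and let $\omega$ be holomorphic on $(\C\setminus\{0\})\times\Sigma$. Suppose that on each cell $\Omega$,
\[
\omega(\lambda,A(\lambda))=\sum_{j<N}r_j(\lambda)A(\lambda)^j\qquad\text{with }r_j\in H^\infty(\Omega).
\]
Then $\omega(\lambda,A(\lambda))$ is an admissible field with symbol $\omega(F,\psi)$.
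\end{lemma}

\begin{proof}
The powers $A^j$ are admissible fields by Theorem~\ref{B}. This gives the $E^q$ condition and \eqref{test}. Equations \eqref{field} and \eqref{symbol} are intertwining relations, and these are preserved by the holomorphic functional calculus.
\end{proof}

\section{A characterization of embeddability for smooth symbols}\label{S6}

\subsection{The general case}
The next lemma uses the factorization behind the theorem of Ahern and Clark presented in \cite[Sec.~5.1]{FGOY}.

\begin{lemma}\label{interior}
If $0\in\intsp\setminus\mathcal O$, then $T_F$ has no root of order $k>N$.
\end{lemma}

\begin{proof}
We first show that $1\le\dim\ker T_F\le N$ and $\ker T_F\subset\Ran T_F$. If $0$ lies in a cell, this holds because $T_F$ is onto with kernel of dimension $n(0)$.

Otherwise $0=F(\tau)$ lies on an edge with $n^{ext}\ge1$. By Lemma~\ref{local}, $F=(1-\tau\bar z)\Psi$, where $\Psi=-z\Phi_0/\tau\in C^\varepsilon(\T)$ has no zero and has winding number $-n^{ext}$. Thus $T_F=T_{1-\tau\bar z}T_\Psi$. By Wiener--Hopf factorization, $T_\Psi$ is onto, and its kernel has dimension $n^{ext}$ and lies in $C^\varepsilon(\overline\D)$. The operator $T_{1-\tau\bar z}$ is injective, since $(z-\tau)^{-1}\notin H^p$. Its range contains each $x\in H^p\cap C^\varepsilon(\overline\D)$, which is the image of $(zx-\tau x(\tau))/(z-\tau)\in H^p$. The claim follows.

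In particular $\ker T_F^2\ne\ker T_F$. On the other hand, if $X^k=T_F$ with $k>N$, the spaces $\ker X^j$, $0\le j\le k$, cannot all be distinct. The chain of kernels is then stationary, and $\ker X^{2k}=\ker X^k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (1) implies (2). By Lemma~\ref{interior} we may assume that $0\notin\intsp$. Then either $0\notin\sigma(T_F)$, or $0$ lies on an edge between a cell with $n=0$ and a cell $\Omega_*$ with $n=1$. All cells with $n\ge1$, other than $\Omega_*$, are at positive distance from $0$.

\smallskip
\textbf{(2) implies (3).} A cell with $n\ge1$ is simply connected, omits $0$, and is bounded by finitely many smooth arcs. So it carries a bounded branch of $\arg\lambda$. Let $C_0$ bound the oscillation of these branches.

Let $X^k=T_F$, with field $A$ and symbol $\psi$. Then $A(\lambda)^k=\lambda I$ and $\psi^k=F$. On each cell, $\lambda^{-1/k}A(\lambda)$ is diagonalizable and its eigenvalues are $k$-th roots of unity, so its characteristic polynomial is constant. The eigenvalues of $A$ on the cell are thus at most $N$ branches of $\lambda^{1/k}$. Each takes its values in a closed sector of opening $C_0/k$.

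Choose $k$ so large that these sectors, over all cells, miss some open ray from $0$. Let $\Log$ be a branch of the logarithm off the closure of this ray, and put $\omega(\mu)=k\mu^k\Log\mu$. On $\Omega_*$, the function $\omega(A)$ is a bounded scalar. On the other cells, the distinct eigenvalues are holomorphic, bounded and uniformly separated, and Lagrange interpolation writes $\omega(A)$ as in Lemma~\ref{calculus}. So $\omega(A)$ is an admissible field with symbol $FL$, where $L=k\Log\psi$.

We have $e^L=F$. By \eqref{charpoly}, $\psi=\tr A^{int}-\tr A^{ext}$, and these traces are sums of branches of $\lambda^{1/k}$. Hence $\psi$ and $L$ are continuous off $F^{-1}(\mathcal O\cup\{0\})$.

\smallskip
\textbf{(3) implies (1).} Let $X\in\{T_F\}'$ have field $A$ with symbol $FL$. Put $A_t(\lambda)=\exp(tA(\lambda)/\lambda)$. On a cell other than $\Omega_*$, let $\Delta(\mu)=\det(\mu-A(\lambda))$, and define $r_j(t,\lambda)$ by Hermite's formula
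\[
\sum_jr_j(t,\lambda)\mu^j=\frac1{2\pi i}\int_{|v|=\|X\|+1}e^{tv/\lambda}\,\frac{\Delta(v)-\Delta(\mu)}{(v-\mu)\Delta(v)}\,dv.
\]
Then $A_t=\sum_jr_j(t,\cdot)A^j$. The coefficients are bounded and holomorphic in $\lambda$. As $t\to0$, we have $r_0\to1$ and $r_j\to0$ for $j\ge1$, uniformly in $\lambda$.

On $\Omega_*$, the scalar function $A$ has boundary values $FL$ along the edge through $0$. By the uniqueness theorem, $A(\lambda)=\lambda\log\lambda$ for a branch of the logarithm. So $A_t=\lambda^t$ there, which tends to $1$ boundedly almost everywhere on $\partial\Omega_*$.

By Lemma~\ref{calculus} and Theorem~\ref{B}, the $A_t$ are the fields of a semigroup $(S_t)$. By \eqref{intertwine} and dominated convergence, $US_t^*g\to Ug$ for every $g\in H^q$. Hence $(S_t^*)$ and $(S_t)$ are $C_0$-semigroups.

It remains to correct $S_1$. Lemma~\ref{calculus} also applies to $\lambda^{-1}A_1$, which equals $1$ on $\Omega_*$. This is the field of an operator $W$ which commutes with all $S_t$ and satisfies $S_1=T_FW$. Its symbol is $e^L/F=1$, so $(W-I)^N=0$ by Lemma~\ref{nilpotent}. Thus $W=e^Q$ for a polynomial $Q$ in $W$. The family $T_t=S_te^{-tQ}$ is a $C_0$-semigroup with $T_1=T_F$.
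\end{proof}

\subsection{Transversal crossings}
In Theorem~\ref{C}, the logarithm $L$ is allowed to jump above $\mathcal O$. This cannot happen at an ordinary crossing.

\begin{lemma}\label{nojump}
Let $F(\tau_1)=F(\tau_2)$ be a transversal double point of $\Gamma$. If the symbol $\psi$ of an admissible field $A$ has one-sided limits $\psi_+$ and $\psi_-$ at $\tau_1$, then $\psi_+=\psi_-$.
\end{lemma}

\begin{proof}
Let $X$ be the operator with field $A$, and apply Lemma~\ref{local} with $s=2$. Near the crossing, $n$ takes three values and $n-\card\I$ is constant. So $\I$ is empty somewhere, and $n\ge\card\I$ throughout.

Let $\lambda=F(\tau)$ with $\tau\ne\tau_1$ near $\tau_1$, and take $\I$ on the interior side. Then $1\in\I$ and $\zeta_1=1/\tau$. Put $P=1-\zeta_2z$ if $2\in\I$, and $P=1$ otherwise. Then $P\in\Pol_{n^{int}}$, and $|P(\tau)|$ is bounded below. By \eqref{exp},
\[
\bigl|(Ug)^{int}[P]-c_1P(\tau)g(1/\tau)\bigr|\le C\|g\|_q
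\]
for almost every such $\tau$, first for polynomials and then by density for all $g\in H^q$.

Take $g=X^*K_a$, with $a=r\tau_1$ and $r$ close to $1$. The expression $(Ug)^{int}[P]=(UK_a)^{int}[A^{int}P]$ can also be estimated by \eqref{exp} and \eqref{symbol}. As $K_a(\zeta_2)$ is bounded, comparison gives
\begin{equation}\label{approx}
\bigl|(X^*K_a)(1/\tau)-\psi(\tau)K_a(1/\tau)\bigr|\le C\bigl(1+\|A^{int}(F(\tau))\|\bigr)\|K_a\|_q.
\end{equation}

Let $\gamma_a(u)=(u+\bar a)/(1+au)$, and put $W_ag=(1-r^2)^{1/p}(g\circ\gamma_a)(\gamma_a')^{1/q}$. Then $W_aK_a=(1+au)^{1-2/q}$, and $W_aX^*K_a$ is bounded in $H^q$. The map $\gamma_a$ preserves the two open half-circles with endpoints $\pm\bar\tau_1$. As $r\to1$, it shrinks their compact subsets to $\bar\tau_1$. The integral of $\|A^{int}\|^q$ over a shrinking arc tends to $0$. So by \eqref{approx}, a weak limit point in $H^q$ of $W_aX^*K_a$ equals $\psi_+(1+\tau_1u)^{1-2/q}$ on one half-circle and $\psi_-(1+\tau_1u)^{1-2/q}$ on the other. The uniqueness theorem gives $\psi_+=\psi_-$.
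\end{proof}

\begin{corollary}\label{normal}
Suppose that $0\notin\sigma(T_F)$ and that all points of $\mathcal O$ are transversal double points. Let $L$ be a continuous logarithm of $F$ on $\T$. Then $T_F$ is embeddable if and only if $L$ is the symbol of an admissible field. In that case
\[
\w_L(w)\le0\qquad\text{for all }w\notin L(\T).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{nojump}, the logarithm in Theorem~\ref{C} is continuous, so it differs from $L$ by a constant. Since $\lambda^{\pm1}I$ are admissible fields, the first assertion follows.

Let $G$ be an admissible field with symbol $L$. By Lemma~\ref{nilpotent}, $e^G-\lambda I$ is nilpotent, so the eigenvalues of $G(\lambda)$ are logarithms of $\lambda$. For $e^w\notin\Gamma$, let $\nu(w)\ge0$ be the algebraic multiplicity of $w$ as an eigenvalue of $G(e^w)$. This function is locally constant and vanishes for large $|w|$. By \eqref{charpoly}, it increases by $1$ when $w$ crosses the curve $L$ from left to right. It does not change across the translates $L+2\pi ij$, $j\ne0$. The function $-\w_L$ has the same properties, so $-\w_L=\nu\ge0$.
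\end{proof}

\begin{example}
Let $L$ trace a smooth figure eight with a clockwise lobe $D_1$ and a counterclockwise lobe $D_2$, such that $\overline{D_2}+2\pi i\subset D_1$. Choose it in general position, so that $F=e^L$ has only transversal double points. By the argument principle, $\w_F(e^w)=\sum_j\w_L(w+2\pi ij)\le0$. Thus (H1)--(H3) hold and $T_F$ is invertible. As $\w_L=1$ on $D_2$, no parametrization of this oriented curve satisfying (H1) gives an embeddable operator, on any $H^p$.
\end{example}

\begin{remark}
For the figure eight in a loop, with $0$ in the bounded component of the resolvent set, $G$ has two distinct eigenvalues $w_1,w_2$ on the cell where $n=2$. Equation \eqref{symbol} forces $F^{-1}$ to have meromorphic extensions $\tau_1,\tau_2$ from the two edges of this cell, with $(GP)(\tau_i)=w_iP(\tau_i)$. This is the solution computed in \cite[Sec.~7]{FGOY}. The Carleson condition and the four boundedness conditions found there are replaced here by \eqref{test}.
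\end{remark}

\section{Nowhere analytic symbols}\label{S7}

As in \cite[Sec.~7.1]{FGOY}, a non-scalar root yields a meromorphic function with boundary values $F^{-1}$. The additional point is that this function is continuous up to the curve.

\begin{proposition}\label{rigidity}
Let $X^k=T_F$, and suppose that the field $A$ of $X$ is not a scalar multiple of the identity on some cell. Then, on some arc of $\T$, the symbol $F$ has a continuous extension which is holomorphic on one side.
\end{proposition}

\begin{proof}
\textbf{Step 1: an idempotent of rank one.} Follow a chain of adjacent cells, starting from the unbounded one. We find an edge $\gamma$ between a cell $\Omega'$ on which $A$ is scalar and a cell $\Omega$ on which it is not. By \eqref{field} and the uniqueness theorem, $\Omega$ is on the interior side. Since $n(\Omega)\ge2$, we have $n(\Omega')\ge1$. So $A=aI$ on $\Omega'$, for a branch $a$ of $\lambda^{1/k}$.

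Choose a small Jordan domain $D\subset\Omega$ with $C^{1+\varepsilon}$ boundary, such that $\partial D$ contains a subarc of $\gamma$ and $\overline D\subset(\Omega\cup\gamma)\setminus\{0\}$. Continue $a$ across $\gamma$ to $\overline D$, and put
\[
R=I-\frac1k\sum_{j=0}^{k-1}(A/a)^j.
\]
This is a holomorphic idempotent on $D$ with kernel $\ker(A-a)$. Its rank is constant, and non-zero because $A$ is not scalar. By \eqref{field}, at almost every $\lambda=F(\tau)\in\gamma\cap\partial D$, its boundary value annihilates all multiples of $z-\tau$. Hence $R$ has rank one.

Consider the polynomials $v_0=R1$ and $v_1=Rz$. At the boundary points just considered, $RP=P(\tau)v_0$ and $\tr R=1$. Therefore
\begin{equation}\label{values}
v_0(\tau)=1,\qquad v_1(\tau)=\tau.
\end{equation}
In particular $v_0\not\equiv0$. Since $R$ has rank one, $v_1=\sigma v_0$ for a meromorphic function $\sigma$ on $D$.

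\smallskip
\textbf{Step 2: continuity of $\sigma$.} By the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}, a conformal map onto $\Omega$ has a continuous non-vanishing derivative up to the arc corresponding to $\gamma$. The entries of each $A^j$ lie in $E^q(\Omega)$. So the $q$-th powers of their moduli have harmonic majorants on $D$.

We transfer everything to $\D$ by a conformal map $\kappa:\D\to D$, which is $C^1$ on $\overline\D$. The polynomials $v_j(\xi;z)$ now have coefficients in $H^q$ as functions of $\xi$. Moreover, $t=F^{-1}\circ\kappa$ is Lipschitz on an open arc $J\subset\T$.

Fix a closed subarc $J'\subset J$. For $\xi\in J'$, $j\in\{0,1\}$ and almost every $\eta\in\T$,
\[
|v_j(\eta;t(\xi))-t(\xi)^j|\le C\bigl(1+\|v_j(\eta;\cdot)\|\bigr)\,|\eta-\xi|.
\]
For $\eta\in J$ this follows from \eqref{values}. For $\eta\notin J$ it holds because $|\eta-\xi|$ is bounded below. We integrate against the Poisson kernel $\mathsf P_{r\xi}(\eta)$. The $L^p$ norm of $|\eta-\xi|\,\mathsf P_{r\xi}(\eta)$ is $O((1-r)^{1/p})$, so H\"older's inequality gives
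\[
v_j(r\xi;t(\xi))\longrightarrow t(\xi)^j\qquad(r\to1),
\]
uniformly for $\xi\in J'$. Taking the quotient, we get $\sigma(r\xi)\to t(\xi)$ uniformly on $J'$.

\smallskip
\textbf{Step 3: inversion.} Near the interior of $J'$, the function $\sigma$ is thus holomorphic in $\D$, and continuous and unimodular on the arc. By Schwarz reflection it extends holomorphically across the arc. It is non-constant, so it is locally invertible at some point of the arc. Since $F\circ\sigma=\kappa$ on $J'$, the function $\kappa\circ\sigma^{-1}$ is the required extension of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Condition \eqref{geom} implies embeddability by \cite[Sec.~4]{FGOY}, and embeddability gives roots.

Suppose that $X^k=T_F$ with $k\ge2$. By Proposition~\ref{rigidity}, the field of $X$ is $a(\lambda)I$, with $a^k=\lambda$. By \eqref{field}, $a^{int}=a^{ext}$ on every edge inside $\intsp$. By Morera's theorem and the removability of isolated singularities, $a$ extends to a holomorphic $k$-th root of $\lambda$ on $\intsp$. In particular $0\notin\intsp$.

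If $0$ were in a bounded component of $\C\setminus\intsp$, some cycle in $\intsp$ would have index $1$ about $0$. The integral of $a'/(2\pi ia)$ over this cycle would be $1/k$, whereas it must be an integer. So \eqref{geom} holds.
\end{proof}

\begin{remark}
Nowhere analytic functions form a residual subset of $C^\infty(\T)$. Indeed, fix an arc, a one-sided neighborhood and a bound. The functions having a holomorphic extension within that bound form a closed set, by weak-star compactness. This set has empty interior: by the uniqueness theorem, adding a small bump supported in the arc destroys the extension. Countably many such sets cover all the other functions.
\end{remark}

\end{document}
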